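# A short proof of Gentile's theorems on degenerate lower-dimensional tori under the Bryuno condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentile proved, by resumming Lindstedt series, that the resonant tori of $\frac12|I|^2$ leave behind lower-dimensional invariant tori under a perturbation $\varepsilon f(\theta)$. This holds for most frequencies when $\varepsilon$ is fixed, and for most $\varepsilon$ when a Bryuno frequency is fixed. We derive both theorems from one elementary Newton iteration. The proof is self-contained and treats elliptic, hyperbolic, mixed and maximal tori together. It uses no trees, canonical transformations or symplectic frames.

## 1. Introduction

### The theorems

Let $r\ge1$, $s\ge0$, $d=r+s$, and consider
$$H=\tfrac12|I|^2+\varepsilon f(\theta),\qquad \theta=(\alpha,\beta)\in\mathbb T^r\times\mathbb T^s,\quad I=(A,B)\in\mathbb R^r\times\mathbb R^s,$$
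with $f$ real analytic. Let $\bar f(\beta)$ be the average of $f$ over $\alpha$. Throughout, $\beta_0$ is a critical point of $\bar f$ whose Hessian has **nonzero** eigenvalues $a_1,\dots,a_s$. For $s=0$ this assumption is void.

An *$\omega$-torus* is an invariant torus
$$\theta=(\psi,\beta_0)+h(\psi),\qquad I=(\omega,0)+(\omega\cdot\partial_\psi)h(\psi),\tag{1}$$
with $h:\mathbb T^r\to\mathbb R^d$ real analytic, on which the flow is $\dot\psi=\omega$.

For integer vectors, $|k|$ is the $\ell^1$ norm. Put $\Omega(K)=\min_{0<|k|\le K}|\omega\cdot k|$. The vector $\omega\in\mathbb R^r$ is *Bryuno* if $\Omega>0$ and $\sum_n2^{-n}\log(1/\Omega(2^n))<\infty$. Almost every vector is Diophantine, hence Bryuno.

**Theorem 1.** *Let $\mathcal A\subset\mathbb R^r$ be open and of finite measure, and let $\delta>0$. There is $\varepsilon_0>0$ such that, for each $|\varepsilon|<\varepsilon_0$, there is an $\omega$-torus for every $\omega$ in a set $\mathcal A_\varepsilon\subset\mathcal A$ of Bryuno vectors with $\operatorname{meas}(\mathcal A\setminus\mathcal A_\varepsilon)<\delta$. If $r=d$, these tori fill $\mathbb T^d\times\mathcal A$ up to a set of measure less than $\delta$.*

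**Theorem 2.** *Let $\omega$ be Bryuno and let the $a_j$ be pairwise distinct. Then there is an $\omega$-torus for every $\varepsilon$ in a set $\mathcal E$ with $\operatorname{meas}(\mathcal E\cap(-x,x))/2x\to1$ as $x\to0$.*

*In both theorems $h$ is analytic in a strip depending only on $f$, and $|h|\le C_\omega|\varepsilon|$ there.*

These are Theorems 1 and 2 of Gentile [G]. We have made two conventions of his Theorem 1 explicit.

- The set of frequencies depends on $\varepsilon$. In [G] it is defined, for fixed $\varepsilon$, by the conditions (3.8) there, which involve $\varepsilon$.
- The set $\mathcal A$ has finite measure. Otherwise the last assertion can fail: for $r=d=2$ and $f=\cos\alpha_1$, the libration region has infinite measure.

### Earlier work

Treshchev [T] constructed hyperbolic tori near a resonance. Results of the type of Theorem 1, for more general Hamiltonians, were obtained in [CKLY] and [LY] by a resonant normal form followed by an iteration of canonical transformations. For Diophantine $\omega$, Theorem 2 goes back to Jorba, de la Llave and Zou [JLZ] and to Gentile and Gallavotti [GG]. When the normal frequencies are of order one, Pöschel [P1] and Rüssmann [R] allow Bryuno-type conditions, and You [Y] allows multiple normal frequencies.

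The only proof of Theorem 2 known to us is that of [G]. The proofs there take twenty lemmas and rely on the tree expansion, resummation and cancellations of the 44-page paper [GG].

### What is new

The contribution is the proof, which consists of one iteration and three short lemmas. After a rescaling, both theorems concern a single equation with a large frequency $\xi$. Two ideas then remove most of the work.

1. **We preserve no structure during the iteration.** The whole $2d\times2d$ variational equation is reduced to an arbitrary constant matrix $\Lambda$. We do not separate tangential from normal directions, keep $\Lambda$ Hamiltonian, or diagonalize it. One determinant replaces all the non-resonance conditions, and the Hamiltonian structure enters the iteration only through identity (4).
2. **We recover the zero Floquet exponents afterwards.** For fixed $\omega$, one must know that $2r$ eigenvalues of $\Lambda$ stay at zero, up to the current error. This follows by differentiating the equation in $\psi$ and $\xi$ and averaging (Lemma 4). It takes the place of the self-energy cancellations of [G, GG]. Theorem 1 does not need it.

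The other tools are known. Correcting a torus and a Floquet frame together is the parameterization method of Luque and Villanueva [LV]; see also [CFH]. Those papers use frames adapted to the symplectic geometry. Counterterms go back to Moser [M]. Determinant conditions appear in [Y], and Lemma 3 is a sublevel estimate of Pyartli's type, as used in [R]. Weighted Fourier norms and the truncation bookkeeping follow the tradition of [P1, P2, R].

## 2. Set-up

### The equation

For $\varepsilon=0$ take $h=0$. Translating $\beta$, and replacing $f$ by $-f$ if necessary, we may assume $\beta_0=0$ and $\varepsilon>0$. Put
$$\xi=\omega/\sqrt\varepsilon,\qquad D=\xi\cdot\partial_\psi .$$
Then (1) carries the flow $\dot\psi=\omega$ exactly when $u=(h,y)$, with $y=Dh$, solves
$$Du=X(u),\qquad X(u):=\big(y,\,-\nabla f(\theta)\big),\quad \theta=(\psi,0)+h .\tag{2}$$
On the torus, $I/\sqrt\varepsilon=(\xi,0)+y$. The derivative of $X$ is multiplication by
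$$X'(u)=\begin{pmatrix}0&1\\-\nabla^2f(\theta)&0\end{pmatrix}.$$

Write $\langle\cdot\rangle$ for the average over $\psi$, and $\partial_j=\partial/\partial\psi_j$. We have $\langle X(0)\rangle=0$. The matrix $\bar\Lambda=\langle X'(0)\rangle$ acts by
$$\bar\Lambda(\alpha,\beta,A,B)=(A,B,0,-\nabla^2\bar f(0)\beta).$$
Its eigenvalues are $0$, with multiplicity $2r$, and $\pm\sqrt{-a_j}$. If $S(\alpha,\beta,A,B)=(0,0,\alpha,0)$, then $\bar\Lambda+S$ is invertible.

A *triple* $(u,W,\Lambda)$ consists of a function $u=(h,y):\mathbb T^r\to\mathbb R^{2d}$, a real $2d\times2d$ matrix function $W(\psi)$, and a real matrix $\Lambda$ independent of $\psi$. Its *errors* are
$$E=X(u)-Du,\qquad R=X'(u)W-DW-W\Lambda .$$
We will make both vanish. By the product rule, for any vector or matrix function $v$,
$$(X'(u)-D)(Wv)=W(\Lambda-D)v+Rv.\tag{3}$$

Write $E=(E^h,E^y)$. For every $u$ and $1\le j\le r$,
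$$\langle E^y_j\rangle=\langle\partial_jy\cdot E^h-\partial_jh\cdot E^y\rangle .\tag{4}$$
Indeed, $E^y_j+\partial_jh\cdot E^y-\partial_jy\cdot E^h$ equals
$$\partial_j\big(y\cdot Dh-\tfrac12\,y\cdot y-f(\theta)\big)-D\big(y_j+y\cdot\partial_jh\big),$$
which has zero average.

Let $\mathcal L_\Lambda(v,Z)=(\Lambda v,\ \Lambda Z-Z\Lambda)$ act on pairs consisting of a vector and a matrix. This space has dimension $N=2d+4d^2\ge6$. Put
$$\chi_\Lambda(t)=\det(t+i\mathcal L_\Lambda).$$
This is a monic polynomial of degree $N$ whose coefficients are polynomials in the entries of $\Lambda$. If $\lambda_1,\dots,\lambda_{2d}$ are the eigenvalues of $\Lambda$, its roots are $-i\lambda_j$ and $-i(\lambda_j-\lambda_l)$.

### Parameters and norms

Given $\zeta\in\mathbb R^r$, let the frequency vary as
$$\xi=(2+p_0)\zeta+p',\qquad p=(p_0,p')=(p_0,p_1,\dots,p_r)\in Q=(-1,1)^{r+1}.$$
Theorem 1 will use the slice $p_0=0$, and Theorem 2 the line $p'=0$. For $k\in\mathbb Z^r$, the function $t=\xi\cdot k$ is affine in $p$, and
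$$|\partial t/\partial p_j|\le|t|+|k|\qquad(0\le j\le r).\tag{5}$$

**The constants $C$, and those in $O(\cdot)$, depend only on $f$, $r$ and $s$.** In particular they do not depend on $\zeta$.

For $g\in C^N(Q)$ put $|g|_Q=\sum_{|\nu|\le N}\frac1{\nu!}\sup_Q|\partial_p^\nu g|$. For a function on a subset $\Pi\subset Q$, let $|g|_\Pi$ be the infimum of the norms of its extensions to $Q$. The functions of finite norm form a Banach algebra: on $Q$ by Leibniz's rule, and on $\Pi$ as a quotient by a closed ideal.

For $g=\sum_k\hat g(k)e^{ik\cdot\psi}$, with coefficients depending on $p\in\Pi$, put
$$\|g\|_{\kappa,\Pi}=\sum_k|\hat g(k)|_\Pi\,e^{\kappa|k|}.$$
This is again a Banach algebra norm. For vectors and matrices we add the norms of the entries. We omit $\Pi$ when it is fixed or when there is no parameter. If $T_K$ denotes truncation to $|k|\le K$, then for $0\le\kappa'<\kappa$,
$$\|g-T_Kg\|_{\kappa'}\le e^{-(\kappa-\kappa')K}\|g\|_\kappa,\qquad \|\partial_jg\|_0\le\kappa^{-1}\|g\|_\kappa .\tag{6}$$

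Fix $\sigma>0$ such that the Fourier coefficients of $f$ are $O(e^{-5\sigma|\ell|})$, $\ell\in\mathbb Z^d$. If $\kappa\le3\sigma$ and $\|u\|_\kappa\le\sigma$, then $\|e^{i\ell\cdot\theta}\|_\kappa\le e^{4\sigma|\ell|}$. So on this ball the series defining $X$ and its first two derivatives converge and are bounded. For $u$ and $u+w$ in the ball, Taylor's formula gives
$$\begin{gathered}\|X(u)\|_\kappa+\|X'(u)\|_\kappa\le C,\qquad\|X'(u+w)-X'(u)\|_\kappa\le C\|w\|_\kappa,\\ \|X(u+w)-X(u)-X'(u)w\|_\kappa\le C\|w\|_\kappa^2 .\end{gathered}\tag{7}$$

**Lemma 1.** *Let $|\Lambda-\bar\Lambda|_\Pi<1$, $0<|k|\le K$ and $0<\gamma\le1$. If $|\chi_\Lambda(\xi\cdot k)|\ge\gamma^N$ at every point of $\Pi$, then*
$$|(i\xi\cdot k-\mathcal L_\Lambda)^{-1}|_\Pi\le C(K/\gamma)^{2N^3}.$$

*Proof.* Extend $\Lambda$ to $Q$ with $|\Lambda-\bar\Lambda|_Q<1$. Put $t=\xi\cdot k$, $w=(1+it)^{-1}$ and
$$M=w(it-\mathcal L_\Lambda)=1-w(1+\mathcal L_\Lambda).$$
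By (5), $|w\,\partial t/\partial p_j|\le2K$, so $|w|_Q\le CK^N$. Hence the determinant and cofactors of $M$ have norm at most $CK^{N^2}$.

At points of $\Pi$ we have $|\det M|\ge\vartheta:=\gamma^N/C$. For large $|t|$ this holds because $M$ is close to $1$. Otherwise it holds because $|\det M|=|w|^N|\chi_\Lambda(t)|$.

Fix a smooth function $\phi$ on $\mathbb C=\mathbb R^2$ with $\phi(z)=1/z$ for $|z|\ge1$. Then $\vartheta^{-1}\phi(\vartheta^{-1}\det M)$ extends $1/\det M$ from $\Pi$ to $Q$. By the chain rule its norm is at most $C\vartheta^{-N-1}K^{N^3}$. Cramer's rule now gives $|wM^{-1}|_\Pi\le CK^{N+N^2+N^3}\gamma^{-N-N^2}$. ∎

## 3. The iteration

Put $K_n=2^{n/2}$, and fix a sequence $\gamma_n$ with
$$0<\gamma_n\le K_n^{-r-1},\qquad\sum_{n\ge0}\frac{\log(1/\gamma_n)}{K_n}<\infty .\tag{8}$$
Define
$$\Gamma_n=(K_n/\gamma_n)^{2N^3},\qquad\eta_n=\prod_{j\ge n}\Gamma_j^{-3\cdot2^{n-j}},\qquad\sigma_n=\sigma+\sum_{j\ge n}\frac{\log(1/\eta_j)}{K_j}.$$
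These expressions converge, because by (8)
$$\sum_n\frac{\log(1/\eta_n)}{K_n}=3\sum_j\frac{\log\Gamma_j}{K_j}\sum_{n\le j}2^{(n-j)/2}<\infty .$$
Thus $\sigma_n$ decreases to $\sigma$, and
$$\Gamma_n\ge4^n,\qquad\eta_n\le\Gamma_n^{-3},\qquad\eta_{n+1}=\Gamma_n^6\eta_n^2,\qquad e^{-(\sigma_n-\sigma_{n+1})K_n}=\eta_n .\tag{9}$$

The iteration starts at an index $m$. From now on $m$ is sufficiently large, depending only on $f$, $r$, $s$ and $(\gamma_n)$. In particular $\sigma_m\le2\sigma$, and $\rho:=3\cdot2^{-m}$ is small.

**Proposition 2.** *For each such $m$ there is $L$ with the following property. Suppose that*
$$|\zeta\cdot k|\ge2L\qquad\text{for }0<|k|\le L.\tag{10}$$
*Then for $n\ge m$ there are open sets $\Pi_n\subset Q$ and triples $(u_n,W_n,\Lambda_n)$, defined for $p\in\Pi_n$, such that $\Pi_m=Q$,*
$$\Pi_{n+1}=\{p\in\Pi_n:\ |\chi_{\Lambda_n}(\xi\cdot k)|>\gamma_n^N\ \text{ for }0<|k|\le K_n\},\tag{11}$$
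*and, in the norm $\|\cdot\|_{\sigma_n,\Pi_n}$,*
$$\|E_n\|+\|R_n\|\le\eta_n,\qquad\|u_n\|+\|W_n-1\|+\|\Lambda_n-\bar\Lambda\|\le\rho .\tag{12}$$
*On $\Pi_\infty=\bigcap_n\Pi_n$ they converge in $\|\cdot\|_{\sigma,\Pi_\infty}$ to a triple with $E=R=0$.*

*Proof.* The first triple will be within $2^{-m}$ of $(0,1,\bar\Lambda)$, and step $n$ will change the triple by at most $2^{-n}$. This gives the second bound in (12) and the convergence. The first bound then gives $E=R=0$ in the limit.

**Start.** For $0<|k|\le L$, condition (10) gives $|\xi\cdot k|\ge L\ge|k|$ on $Q$. By (5), $|1/(\xi\cdot k)|_Q\le C/L$. So $D^{-1}T_L$ has norm $O(1/L)$ on functions of zero average. Take
$$u_m=D^{-1}T_LX(0),\qquad W_m=1+D^{-1}T_L(X'(0)-\bar\Lambda),\qquad\Lambda_m=\bar\Lambda .$$
The errors are
$$E_m=X(u_m)-T_LX(0),\qquad R_m=X'(u_m)W_m-T_LX'(0)-(W_m-1)\bar\Lambda .$$
By (6) and (7), each of $u_m$, $W_m-1$, $E_m$, $R_m$ is $O(1/L)$ in $\|\cdot\|_{2\sigma,Q}$. Choose $L$ so that the sum of their norms is at most $\eta_m\le2^{-m}$.

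**Step $n$.** We drop the index $n$ and write $+$ for $n+1$. Let $\|\cdot\|=\|\cdot\|_{\sigma_n,\Pi_{n+1}}$ and $\|\cdot\|_+=\|\cdot\|_{\sigma_{n+1},\Pi_{n+1}}$. We use three bounds.

- By (6) and (9), $\|g-T_Kg\|_+\le\eta\|g\|$ for every $g$.
- By Neumann series, $W^{-1}$ and $(\Lambda+S)^{-1}$ have norm at most $C$.
- By Lemma 1, $(i\xi\cdot k-\mathcal L_\Lambda)^{-1}$ has norm at most $C\Gamma$ for $0<|k|\le K$.

The corrections defined below are real, since the equations for $k$ and $-k$ are complex conjugate. Their total norm will be at most $C\Gamma^2\eta\le C4^{-n}\le2^{-n}$, as required.

*Correcting the torus.* Put $g=W^{-1}E$. Define $v=T_Kv$ and a vector $z$ by
$$\hat v(k)=(i\xi\cdot k-\Lambda)^{-1}\hat g(k)\quad(0<|k|\le K),\qquad\hat v(0)=-(\Lambda+S)^{-1}\hat g(0),\qquad z=-S\hat v(0).$$
Then $(D-\Lambda)v=T_Kg-z$ and $\|v\|\le C\Gamma\eta$. Set $u_+=u+Wv$. By (3) and (7),
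$$E_+=Wz+F,\qquad F=W(g-T_Kg)+Rv+O(\|v\|^2),\qquad\|F\|_+\le C\Gamma^2\eta^2 .$$

The counterterm $z$ is also quadratically small. It has only $A$-components, and
$$z=\langle E_+\rangle-\langle(W-1)z+F\rangle .$$
By (4), applied to $u_+$, the $A$-components of $\langle E_+\rangle$ have norm at most $C\rho\|E_+\|_+$. Hence $\|z\|\le C\rho\|z\|+C\|F\|_+$. Since $\rho$ is small, $\|z\|\le C\|F\|_+$, and so $\|E_+\|_+\le C\Gamma^2\eta^2$.

*Correcting the frame.* The second error of the triple $(u_+,W,\Lambda)$ is
$$R+(X'(u_+)-X'(u))W=:WG,\qquad\|G\|\le C\Gamma\eta .$$
Solve, mode by mode,
$$DZ-(\Lambda Z-Z\Lambda)=T_KG-\langle G\rangle,\qquad Z=T_KZ,\quad\langle Z\rangle=0 .$$
Then $\|Z\|\le C\Gamma^2\eta$. Set $W_+=W(1+Z)$ and $\Lambda_+=\Lambda+\langle G\rangle$. Identity (3) for $(u_+,W,\Lambda)$, applied to $1+Z$, gives
$$R_+=W\big(G-T_KG+GZ-Z\langle G\rangle\big),\qquad\|R_+\|_+\le C\Gamma^3\eta^2 .$$

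Altogether $\|E_+\|_++\|R_+\|_+\le C\Gamma^3\eta^2\le\Gamma^6\eta^2=\eta_{n+1}$. ∎

## 4. The excluded parameters

Fix $c\in(0,1]$ such that unequal eigenvalues of $\bar\Lambda$ are at distance at least $7c$. In the setting of Proposition 2, put
$$\mathcal B_{n,k}=\{p\in\Pi_n:\ |\chi_{\Lambda_n}(\xi\cdot k)|\le\gamma_n^N\}.$$
Then $Q\setminus\Pi_\infty$ is the union of these sets over $n\ge m$ and $0<|k|\le K_n$. By (8),
$$\sum_{n\ge m}\ \sum_{0<|k|\le K_n}\gamma_n\le C2^{-m/2}.\tag{13}$$

**Lemma 3.** *Consider a line parallel to a coordinate axis of $Q$, along which $\xi\cdot k$ has slope of modulus at least $c$. Its intersection with $\mathcal B_{n,k}$ has length at most $C\gamma_n$.*

*Proof.* Extend $\Lambda_n$ to $Q$ with $|\Lambda_n-\bar\Lambda|_Q\le2\rho$. Use $t=\xi\cdot k$ as the coordinate on the line. Then $\Lambda_n(t)-\bar\Lambda$ is $O(\rho)$ in $C^N$.

Since $\chi$ is monic with bounded coefficients, the points of $\mathcal B_{n,k}$ satisfy $|t|\le C$. On this part of the segment, $q(t)=\operatorname{Re}\chi_{\Lambda_n(t)}(t)$ differs from the monic polynomial $\operatorname{Re}\chi_{\bar\Lambda}(t)$ by $O(\rho)$ in $C^N$. Hence $q^{(N)}\ge N!/2$ there.

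Suppose that $\mathcal B_{n,k}$ contains points $t_0,\dots,t_N$ at mutual distances at least $2\gamma_n$. The mean value theorem for divided differences gives
$$\frac12\le\sum_{j=0}^N\frac{q(t_j)}{\prod_{l\ne j}(t_j-t_l)}\le\frac{N+1}{2^N},$$
which is false for $N\ge6$. So the intersection is covered by $N$ intervals of $t$-length $4\gamma_n$. ∎

The next lemma deals with the slopes smaller than $c$.

**Lemma 4.** *If the $a_j$ are pairwise distinct, then at every point of $\Pi_n$,*
$$|\chi_{\Lambda_n}(t)|\ge|t|^N-C\eta_n\qquad\text{for }|t|\le3c .$$

*Proof.* Drop the index $n$, and let $e_1,\dots,e_{2d}$ be the standard basis. For $1\le j\le r$ put
$$U_j=e_j+\partial_ju,\qquad V_j=e_{d+j}+\partial u/\partial p_j .$$
Differentiate $E=X(u)-Du$ in $\psi_j$ and in $p_j$; the latter is possible because $\Pi_n$ is open. Since $\partial D/\partial p_j=\partial_j$ and $X'(u)e_{d+j}=e_j$, we get
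$$(X'(u)-D)U_j=\partial_jE,\qquad(X'(u)-D)V_j=U_j+\partial E/\partial p_j .$$
Both derivatives of $E$ are $O(\eta)$ by (12).

Now fix $p$. Apply (3) with $v=W^{-1}U_j$ and with $v=W^{-1}V_j$, multiply by $W^{-1}$, and average. The terms $Dv$ drop out. With $\bar U_j=\langle W^{-1}U_j\rangle$ and $\bar V_j=\langle W^{-1}V_j\rangle$, this leaves
$$\Lambda\bar U_j=O(\eta),\qquad\Lambda\bar V_j=\bar U_j+O(\eta).$$

The vectors $\bar U_j,\bar V_j$ are within $O(\rho)$ of $e_j,e_{d+j}$. Together with the other $2s$ standard vectors they form a basis close to the standard one. Define $\Lambda'$ by $\Lambda'\bar U_j=0$, $\Lambda'\bar V_j=\bar U_j$, and $\Lambda'=\Lambda$ on those other vectors. Then $\Lambda'-\Lambda=O(\eta)$, and $0$ is an eigenvalue of $\Lambda'$ of multiplicity at least $2r$.

The $2s$ nonzero eigenvalues of $\bar\Lambda$ are simple, and $\Lambda'-\bar\Lambda=O(\rho)$. So $\Lambda'$ has an eigenvalue within $c/2$ of each of them, and this accounts for its whole spectrum. Every root of $\chi_{\Lambda'}$ is therefore either $0$ or of modulus at least $6c$. For $|t|\le3c$ it follows that $|\chi_{\Lambda'}(t)|\ge|t|^N$, while $\chi_\Lambda(t)-\chi_{\Lambda'}(t)=O(\eta)$. ∎

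## 5. Proof of the theorems

Fix a small $\rho_*>0$ depending only on $f$, $r$ and $s$. Let $\mathcal G$ be the set of $\xi\in\mathbb R^r$ for which there is a triple with $E=R=0$ and
$$\|u\|_\sigma+\|W-1\|_\sigma+\|\Lambda-\bar\Lambda\|\le\rho_* .$$
This ball of triples is compact in $C^1$, so $\mathcal G$ is closed. For large $m$, Proposition 2 gives $\xi(p)\in\mathcal G$ for all $p\in\Pi_\infty$. If $\omega/\sqrt\varepsilon\in\mathcal G$, there is an $\omega$-torus by (2). It is embedded because $\partial_\psi h$ is small.

### Proof of Theorem 2

Take $\gamma_n=\min\{K_n^{-r-1},\Omega(K_n)\}$. Since $\Omega(K_n)\ge\Omega(2^{\lceil n/2\rceil})$, the Bryuno condition gives (8). Fix $m$. Then $\zeta=\tau\omega$ satisfies (10) for all sufficiently large $\tau\ge2$.

On the line $p'=0$ we have $\xi\cdot k=(2+p_0)\tau\,\omega\cdot k$. Let $n\ge m$ and $0<|k|\le K_n$.

- If $|\tau\,\omega\cdot k|\ge c$, Lemma 3 shows that $\mathcal B_{n,k}$ meets the line in length at most $C\gamma_n$.
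- If $|\tau\,\omega\cdot k|<c$, then $2\gamma_n\le|\xi\cdot k|\le3c$. Since $\eta_n\le\Gamma_n^{-1}\le2^{-n}\gamma_n^N$, Lemma 4 gives $|\chi_{\Lambda_n}(\xi\cdot k)|>\gamma_n^N$. So $\mathcal B_{n,k}$ misses the line.

By (13), $(2+p_0)\tau\omega\in\mathcal G$ for all $p_0\in(-1,1)$ outside a set of length $C2^{-m/2}$.

Put $x=\tau^{-2}$ and $\varepsilon=x(2+p_0)^{-2}$, so that $|d\varepsilon/dp_0|\le2x$. For all small $x$, the set of $\varepsilon\in(x/9,x)$ with $\omega/\sqrt\varepsilon\notin\mathcal G$ thus has measure at most $C2^{-m/2}x$. Summing over $x,x/9,x/81,\dots$ gives a bound of the same form on $(0,x)$. Since $m$ is arbitrarily large, the theorem follows. ∎

### Proof of Theorem 1

Take $\gamma_n=K_n^{-r-1}$ and fix $m$. Identify the slice $p_0=0$ with the cube of frequencies $Q_\zeta=2\zeta+(-1,1)^r$. For $\zeta\in\mathbb Z^r$ the closures of these cubes tile $\mathbb R^r$.

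Suppose that $\zeta$ satisfies (10), and let $P_\zeta\subset Q_\zeta$ be the slice of $\Pi_\infty$. For each $k\ne0$, the function $\xi\cdot k$ has a nonzero integer slope $k_j$ in some direction $p_j$, $j\ge1$. Lemma 3, Fubini's theorem and (13) give
$$\operatorname{meas}(Q_\zeta\setminus P_\zeta)\le C2^{-m/2}.\tag{14}$$

Call $\zeta\in\mathbb Z^r$ *admissible* if it satisfies (10) and $\sqrt\varepsilon\,\overline{Q_\zeta}\subset\mathcal A$. Let $\omega\in\mathcal A$ have rationally independent components. If $\omega\in\sqrt\varepsilon\,\overline{Q_\zeta}$, then $|2\zeta\cdot k|\ge|\omega\cdot k|/\sqrt\varepsilon-|k|$. So this $\zeta$ is admissible once $\varepsilon$ is small. By dominated convergence, the admissible cubes $\sqrt\varepsilon\,Q_\zeta$ cover $\mathcal A$ up to measure $o(1)$ as $\varepsilon\to0$.

Let $\mathcal A_\varepsilon$ be the set of Bryuno vectors in $\mathcal A\cap\sqrt\varepsilon\,\mathcal G$. By (14),
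$$\operatorname{meas}(\mathcal A\setminus\mathcal A_\varepsilon)\le C2^{-m/2}\operatorname{meas}\mathcal A+o(1).\tag{15}$$
This is less than $\delta$ if we choose first $m$ and then $\varepsilon_0$.

Now let $r=d$, and let $\zeta$ be admissible. Extend each Fourier coefficient of the limit $u$ to $Q$, at most doubling its norm, and take the real part of the sum. We obtain a function $\tilde u$ that is $O(\rho)$ in $C^1(\mathbb T^d\times Q_\zeta)$. The map
$$(\psi,\xi)\mapsto(\psi,\xi)+\tilde u(\psi,\xi)$$
is therefore injective, has Jacobian $1+O(\rho)$, and moves points by $O(\rho)$. For $\xi\in P_\zeta$ it sends $\mathbb T^d\times\{\xi\}$ onto the invariant torus, written in the coordinates $(\theta,I/\sqrt\varepsilon)$.

By (14), these tori fill $\mathbb T^d\times Q_\zeta$ up to a fraction $C2^{-m/2}$. Those with non-Bryuno frequency form a null set. Summing over admissible $\zeta$ bounds the unfilled part of $\mathbb T^d\times\mathcal A$ as in (15). ∎

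### The bound on $h$

Let $\omega$ be Bryuno and $\omega/\sqrt\varepsilon\in\mathcal G$. The Bryuno condition implies $|\omega\cdot k|^{-2}\le C_\omega e^{\sigma|k|/2}$ for $k\ne0$. Since $(\omega\cdot\partial_\psi)^2h=-\varepsilon\nabla f(\theta)$ and $\|\nabla f(\theta)\|_\sigma\le C$, we get
$$\|h-\langle h\rangle\|_{\sigma/2}\le C_\omega\varepsilon .$$
Shift the origin of $\psi$ so that $\langle h\rangle=(0,b)$, where $|b|\le\rho_*$. Averaging the equation gives $\langle\partial_\beta f(\theta)\rangle=0$, so $|\nabla\bar f(b)|\le C_\omega\varepsilon$. The critical point is nondegenerate and $\rho_*$ is small, so $|b|\le C|\nabla\bar f(b)|$. Hence $\|h\|_{\sigma/2}\le C_\omega\varepsilon$. ∎

## 6. Two complements

**The type of the torus.** The equation $R=0$ says that $W$ reduces the variational equation to the constant matrix $\Lambda$. The eigenvalues of $\Lambda$ near $\pm\sqrt{-a_j}$ with $a_j<0$ have nonzero real part. Those with $a_j>0$ are purely imaginary, even when $a_j$ is multiple.

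To see this, let $J$ be the standard symplectic matrix and put $J_*=\langle W^TJW\rangle=J+O(\rho_*)$. Averaging $D(W^TJW)$ gives $\Lambda^TJ_*+J_*\Lambda=0$. So a unit eigenvector $x=(x_1,x_2)$ with eigenvalue $\lambda$ satisfies $(\operatorname{Re}\lambda)\,x^*J_*x=0$. Also $x_2=\lambda x_1+O(\rho_*)$, so $x^*J_*x=2i(\operatorname{Im}\lambda)\,x_1^*x_1+O(\rho_*)$. This is nonzero for $\lambda$ near $\pm i\sqrt{a_j}$, which forces $\operatorname{Re}\lambda=0$. Thus the torus is elliptic, hyperbolic or mixed according to the signs of $\varepsilon a_j$.

**Hyperbolic and maximal tori.** In Theorem 2, suppose that all $\varepsilon a_j<0$, or that $s=0$. The roots of $\chi_{\bar\Lambda}$ are then purely imaginary, so $|\chi_{\Lambda_n}(t)|\ge(c/2)^N>\gamma_n^N$ for real $|t|\ge c$. The first case in the proof of Theorem 2 now removes nothing either. Hence the torus exists for every sufficiently small $\varepsilon$ of that sign. For $s=0$ this is the KAM theorem for $H$ under the Bryuno condition.

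Gentile also remarks, outside his two theorems, that distinctness is unnecessary among the hyperbolic directions. We do not reprove that remark.
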